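\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathrm C}\newcommand{\D}{\mathrm D}\newcommand{\V}{\mathrm V}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Alt}{\mathrm{Alt}}\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}\newcommand{\PSU}{\mathrm{PSU}}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Large vertex-stabilisers in $4$-valent graphs:\\ a classification up to the Gardiner--Praeger bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

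\begin{abstract}
Poto\v{c}nik, Spiga and Verret proved that a connected $4$-valent $G$-arc-transitive graph with $|G_v|=2^{t+1}$ and $t\geq9$ is a Praeger--Xu graph or has at least $t2^{t+2}$ vertices. For $t\geq 11$, we show that every such graph with fewer than $t3^t$ vertices belongs to one of three explicit families. The bound $t3^t$ is attained, outside these families, by exactly one graph for each $t$. The result also holds for half-arc-transitive groups and has a counterpart for $3$-valent vertex-transitive graphs.
\end{abstract}

\section{Introduction}
All graphs in this paper are finite. By a theorem of Tutte~\cite{Tutte}, an arc-transitive group of automorphisms of a connected $3$-valent graph has vertex-stabilisers of order at most $48$. In valency $4$ there is no such bound, and one asks instead how few vertices a graph with a given stabiliser order can have.

The smallest examples are the graphs $\C(r,s)$ of Praeger and Xu~\cite{PX}, where $r\geq3$ and $1\leq s<r$. Take the digraph on $\ZZ_r\times\ZZ_2$ with all arcs $(i,j)\to(i+1,j')$. The vertices of $\C(r,s)$ are its directed paths of length $s-1$, and each path is adjacent to those obtained by advancing or retreating one step. This graph has $r2^s$ vertices and admits a vertex-stabiliser of order $2^{r-s+1}$.

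\begin{definition}
Let $\Gamma$ be a connected $4$-valent graph and let $G\leq\Aut(\Gamma)$ be transitive on vertices and on edges. The pair $(\Gamma,G)$ is \emph{locally-$\D_4$} if $G_v$ induces the dihedral group of order $8$ on the neighbourhood $\Gamma(v)$. It is \emph{half-arc-transitive} if $G$ is not transitive on arcs. Its \emph{height} $t$ is defined by $|G_v|=2^{t+1}$ in the first case and by $|G_v|=2^t$ in the second.
\end{definition}

If the pair is of neither kind, then $|G_v|\leq2^43^6$ by the work of Gardiner~\cite{Gar}. The main theorem of Poto\v{c}nik, Spiga and Verret~\cite{PSV} says that a locally-$\D_4$ pair of height $t$ satisfies
\begin{equation}\label{eq:old}
\Gamma\cong\C(r,s)\text{ for some }r,s\qquad\text{or}\qquad |\V\Gamma|\geq t2^{t+2},
\end{equation}
apart from a list of pairs of height at most $8$. Two graphs $\Gamma_t^{\pm}$ attain the bound. Spiga and Verret~\cite{SV} extended~\eqref{eq:old} to half-arc-transitive pairs and to valency $2p$. We know of no stronger published result of this kind.

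Since~\eqref{eq:old} is tight, an improvement has to describe the graphs above the bound. We do this over an exponentially longer range, which ends at the graphs $\C^{\pm1}(3,t,t)$ of Gardiner and Praeger~\cite{GP}. The graphs named below are defined in Section~\ref{sec:exc}.

\begin{theorem}\label{thm:main}
Let $(\Gamma,G)$ be a locally-$\D_4$ or half-arc-transitive pair of height $t\geq11$. Then one of the following holds:
\begin{description}
\item[$(A)$] $\Gamma\cong\C(r,s)$ with $1\leq s\leq r-t$;
\item[$(B)$] $\Gamma$ is a quadratic graph of height $t$;
\item[$(C)$] $\Gamma\cong F_{14}(l,m,k)$ with $2l\leq k\leq 5l-t$, or $\Gamma\cong F_{30}(l,m,k)$ with $2l\leq k\leq 6l-t$;
\item[$(D)$] $|\V\Gamma|\geq t3^t$.
\end{description}
Moreover, if $|\V\Gamma|=t3^t$ and $(A)$ fails, then $\Gamma\cong\C^{\pm1}(3,t,t)$.
\end{theorem}

Every graph in $(A)$--$(C)$ belongs to a pair of height at least $t$, and the bound in $(D)$ is attained for every $t$. Some restriction on $t$ is needed, as the line graph of the Heawood graph shows. We do not treat $t\leq10$. Together with Gardiner's bound, Theorem~\ref{thm:main} gives the following.

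\begin{corollary}
Let $\Gamma$ be a connected $4$-valent $G$-arc-transitive graph with $|G_v|>2^43^6$. Then either $\Gamma$ is as in $(A)$, $(B)$ or $(C)$ with $2^{t+1}=|G_v|$, or
\[|\V\Gamma|\geq(|G_v|/2)^{\log_23}\log_2(|G_v|/2).\]
\end{corollary}

A locally-$\D_4$ pair on $\Gamma'$ yields a $3$-valent vertex-transitive graph $\mathrm{SG}(\Gamma')$ by splitting each vertex into two~\cite[Section~7.1]{PSV}.

\begin{corollary}\label{cor:cubic}
Let $\Gamma$ be a connected $3$-valent $G$-vertex-transitive graph with $|G_v|\geq2^{11}$. Then either $\Gamma\cong\mathrm{SG}(\Gamma')$, where $\Gamma'$ is as in $(A)$, $(B)$ or $(C)$ with $2^t=|G_v|$, or $|\V\Gamma|\geq2|G_v|^{\log_23}\log_2|G_v|$.
\end{corollary}

The method also gives information in every polynomial range. The case of the next theorem in which $G$ is almost simple is the conjecture stated at the end of~\cite{PSV2}.

\begin{theorem}\label{thm:poly}
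Let $\varepsilon>0$ and let $\Gamma$ be a connected $4$-valent graph on which $G$ is vertex- and edge-transitive. If $|G_v|\geq|\V\Gamma|^{\varepsilon}$, then the non-abelian composition factors of $G$ have order bounded in terms of $\varepsilon$.
\end{theorem}

\subsection{Structure of the paper and sketch of the proof of Theorem~\ref{thm:main}}
In Section~\ref{sec:triples} we replace $G$ by a subgroup $H=\langle x,a\rangle$ of index at most $2$, where $x$ is an involution, and we consider the normal closure $E$ of $x$. Section~\ref{sec:two} treats the case where $E$ is a $2$-group, which gives $(A)$ and $(B)$. Otherwise we pass to a quotient with a unique minimal normal subgroup $N$. The abelian case, in Section~\ref{sec:ab}, produces the extremal graph.

Section~\ref{sec:nonab} treats $N\cong T^l$ with $T$ non-abelian simple. The $2$-rank estimates of~\cite{PSV} are too weak here. We use instead the pattern in which conjugates of $x$ commute, and the simple factors in which one particular commutator is non-trivial. Only $\PSL_3(2)$ and $\Alt(6)$ survive, and they give $(C)$. The proof is assembled in Section~\ref{sec:proof}, and a check on simple groups is postponed to Section~\ref{sec:key}. Section~\ref{sec:rem} proves Corollary~\ref{cor:cubic} and Theorem~\ref{thm:poly}.

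\textbf{Remark:} The proof uses the Classification of Finite Simple Groups. It uses neither~\eqref{eq:old} nor a computer search.

\section{Exceptions in Theorem~\ref{thm:main}}\label{sec:exc}
For a group $H$, a subgroup $P$ and $a\in H$, let $\Delta(H,P,a)$ be the digraph on the right cosets of $P$ with arcs $Pg\to Pag$, for $g\in H$.

\subsection{The graphs $\C^{\pm1}(3,t,t)$}
Let $e_i$, for $i\in\ZZ_t$, be the standard basis of $\FF_3^t$. The graph $\C^{\pm1}(3,t,t)$ has vertex set $\ZZ_t\times\FF_3^t$, with $(i,w)$ adjacent to $(i+1,w\pm e_i)$. The translations and sign changes of $\FF_3^t$, with the rotations and reflections of $\ZZ_t$, generate a locally-$\D_4$ group of order $2t6^t$ and height $t$. For $t\geq5$ the graph has no $4$-cycles, so it is not a graph $\C(r,s)$.

\subsection{Quadratic graphs}\label{ss:quad}
Choose an integer $m\geq1$ and a divisor $h=\sum h_iX^i$ of $X^m-1$ in $\FF_2[X]$ of degree $d\geq2t$. Put $V=\FF_2[X]/(h)$. Choose a non-zero finite $\FF_2[X]/(X^m-1)$-module $Z$ and a quadratic map $Q\colon V\to Z$, whose image spans $Z$, such that
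\[Q(Xv)=XQ(v)\text{ for all }v,\qquad Q=0\text{ on }\langle1,X,\dots,X^{t-1}\rangle.\]
Finding $Q$ is a linear problem. The map is determined by the values $f(j)=Q(1+X^j)$, which generate the module $Z$ and are subject only to
\begin{gather*}
f(j)=0\ \ (|j|<t),\qquad f(j)=X^jf(-j),\qquad \sum_ih_if(i+j)=0,\\
\sum_{0\leq i<j<d}h_ih_jX^if(j-i)=0.
\end{gather*}

Let $E_Q$ be the group of order $2^d|Z|$ generated by the central subgroup $Z$ and involutions $x_0,\dots,x_{d-1}$ with $[x_i,x_j]=Q(X^i+X^j)$. Choose $x_d\in x_0^{h_0}\cdots x_{d-1}^{h_{d-1}}Z$. The conditions on $Q$ give an automorphism $\alpha$ of $E_Q$ which acts as $X$ on $Z$ and maps $x_i$ to $x_{i+1}$ for $0\leq i<d$. For every $z\in E_Q$ which is fixed by $\alpha$ and induces $\alpha^m$ by conjugation, form the cyclic extension $H=E_Q\langle a\rangle$ in which $a$ induces $\alpha$ and $a^m=z$.

A \emph{quadratic graph of height $t$} is the underlying graph of such a digraph $\Delta(H,\langle x_0,\dots,x_{t-1}\rangle,a)$. With $H$, it forms a half-arc-transitive pair of height $t$. It is a cover of $\C(m,d-t)$ and has $m2^{d-t}|Z|\geq t2^{t+2}$ vertices. The graphs $\Gamma_t^\pm$ of~\cite{PSV,PSV2} are the case $m=d=2t$, $|Z|=2$, $x_d=x_0$.

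\subsection{The graphs $F_{14}(l,m,k)$ and $F_{30}(l,m,k)$}\label{ss:inter}
Let $T$ be $\PSL_3(2)$ or $\Alt(6)$. Let $\Lambda$ be the graph on the Klein four-subgroups of $T$, two being adjacent when they meet in a group of order $2$. Then $\Lambda$ is the Heawood graph $F_{14}$ or the Tutte--Coxeter graph $F_{30}$, respectively, and its $|T|/8$ edges correspond to the involutions of $T$. Colour its two parts $0$ and $1$. The group $T$ is transitive on the $2$-arcs starting in a given colour. The colour-preserving subgroup $T^+$ of $\Aut(T)$ is $T$ or $\Sym(6)$, respectively.

Let $l\geq1$, let $m$ be a positive multiple of $2l$ and let $k\geq2l$. Call a sequence $(w_p)$ of vertices of $\Lambda$, with consecutive indices, \emph{admissible} if the following hold whenever the terms are defined: $w_p$ has colour $\lfloor p/l\rfloor\bmod2$, $w_p$ is adjacent to $w_{p+l}$, and $w_p\neq w_{p+2l}$. Such a sequence interleaves $l$ non-backtracking walks. The vertices of $\Lambda(l,m,k)$ are the tuples $(i;w_i,\dots,w_{i+k-1})$ with $i\in\ZZ_m$ and an admissible sequence. Its edges underlie the arcs
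\[(i;w_i,\dots,w_{i+k-1})\to(i+1;w_{i+1},\dots,w_{i+k}),\qquad(w_i,\dots,w_{i+k})\text{ admissible}.\]

This graph is $4$-valent and has $m(|T|/8)^l2^{k-2l}$ vertices. It is connected, because the cycle lengths of $\Lambda$ have greatest common divisor $2$. Since $F_{14}$ is $4$-arc-transitive and $F_{30}$ is $5$-arc-transitive, $(T^+)^l$ extends by rotations and reflections of the indices to a locally-$\D_4$ group of height $5l-k$ or $6l-k$, respectively, provided this number is at least $2$.

The graph $F_{30}(2,4,4)$ is the exception of order $8100$ in~\cite{PSV}. The construction extends the squared-arc graph defined there; see also the separated box product of~\cite{PW}. Counting vertices, Theorem~\ref{thm:main} gives $|\V\Gamma|\geq\frac t2\,45^{t/4}$ whenever $(A)$ and $(B)$ fail, with equality for $F_{30}(l,2l,2l)$ and $t=4l$.

\section{Shift triples}\label{sec:triples}
Let $H$ be a finite group generated by an involution $x$ and an element $a$. Write $x_i=x^{a^i}$ and $P_{i,j}=\langle x_i,\dots,x_j\rangle$. We call $(H,x,a)$ a \emph{triple of height $t$} if $|P_{0,j-1}|=2^j$ for $1\leq j\leq t$. We do not require $t$ to be maximal. Throughout,
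\[P=P_{0,t-1},\qquad E=\langle x_i:i\in\ZZ\rangle,\qquad m=|H:E|,\qquad\Delta=\Delta(H,P,a).\]
Thus $H/E$ is cyclic and generated by $Ea$. A \emph{word from $p$ to $q$} is a product $x_{i_1}\cdots x_{i_n}$ with $p=i_1<\dots<i_n=q$, and its \emph{span} is $q-p$. Every non-identity element of $P$ is a word of span less than $t$. The triple is \emph{large} if $|H|>2t6^t$. For $t\geq11$, this holds whenever $|H|\geq8^t$.

The next two lemmas are largely standard. They go back to Tutte and Sims; see~\cite{Djo,Gla,MN} and~\cite[Section~3.2]{PSV}.

\begin{lemma}\label{lem:red}
Let $(\Gamma,G)$ be a locally-$\D_4$ or half-arc-transitive pair of height $t\geq1$. There is a triple $(H,x,a)$ of height $t$, with $|G:H|\leq2$ and $E\neq P$, such that either
\begin{description}
\item[$(a)$] $\Gamma$ is the underlying graph of $\Delta$, and so $|H|=2^t|\V\Gamma|$, or
\item[$(b)$] $m\leq2$ and $|H|=2^{t+1}|\V\Gamma|$.
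\end{description}
\end{lemma}
\begin{proof}
We first find a connected $H$-arc-transitive digraph $\Sigma$ of in- and out-valency $2$ with vertex-stabilisers of order $2^t$. In the half-arc-transitive case, take $H=G$ and a $G$-invariant orientation of $\Gamma$. In the locally-$\D_4$ case, consider the pairs $(v,B)$, where $B$ is one of the two blocks of size $2$ of $G_v$ on $\Gamma(v)$. Draw an arc $(v,B)\to(v',B')$ when $v'\in B$ and $v\notin B'$. This is a $G$-arc-transitive orientation of a double cover of $\Gamma$. Let $\Sigma$ be a component and $H$ its stabiliser. If there are two components, then $\Sigma$ is an orientation of $\Gamma$.

Let $s$ be maximal such that $H$ is transitive on the directed walks of length $s$ in $\Sigma$. The stabiliser of such a walk fixes both of its forward extensions. As $\Sigma$ is strongly connected, this stabiliser is trivial, and hence $s=t$. Choose $a\in H$ advancing a walk $(v_{-t},\dots,v_0)$ by one step, and put $v_i=v_0^{a^i}$. Let $x$ be the involution fixing $v_{1-t},\dots,v_0$. For $j\leq t$, the group $P_{0,j-1}$ lies in the stabiliser of $v_{j-t},\dots,v_0$, which has order $2^j$. Also, $v_{j-1-t}$ is moved by $x_{j-1}$ and fixed by $P_{0,j-2}$. So $|P_{0,j-1}|=2^j$ and $P=H_{v_0}$. By connectivity, $H=\langle x,a\rangle$ and $\Sigma\cong\Delta$. Since $P$ is core-free, $E\neq P$.

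Finally, suppose that the double cover is connected. The map $\iota\colon(v,B)\mapsto(v,\Gamma(v)\setminus B)$ reverses arcs and commutes with $H=G$. The labelling $Pg\mapsto Eg\in H/E=\ZZ_m$ increases by $1$ along arcs, and $\iota$ changes all labels by the same constant. Hence $1=-1$ in $\ZZ_m$.
\end{proof}

When $E$ is non-abelian, let $u$ be the least positive integer with $c=[x_0,x_u]\neq1$, and write $c_i=c^{a^i}$. Thus $P$ is abelian if and only if $t\leq u$.

\begin{lemma}\label{lem:words}
Let $(H,x,a)$ be a triple of height $t$ with $E$ non-abelian, and let $M\trianglelefteq H$.
\begin{description}
\item[$(i)$] Let $g$ be a word from $p$ to $q$. If $q-p<2u$, then $[g,x_{p+u}]\neq1$. If $q-p<u$, then $[g,x_{p+u}]=c_p$ and $[x_{q-u},g]=c_{q-u}$.
\item[$(ii)$] If $t>u$, then $c$ is a word from $p$ to $q$ with $p\geq t-u$ and $u-q\geq t-u$. Consequently $t\leq3u/2$ in all cases.
\item[$(iii)$] If $EM/M$ is non-abelian, then $P\cap M=1$, so $H/M$ carries a triple of height $t$.
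\item[$(iv)$] If $EM/M$ is a non-abelian $2$-group, then $t\leq u$ and the abelianisation of $EM/M$ has order at least $4^u$.
\end{description}
\end{lemma}
\begin{proof}
$(i)$ Write $g=x_pg'$. As $g'$ commutes with $x_{p+u}$, we have $[g,x_{p+u}]=c_p^{g'}$. If $q-p<u$, then $g'$ also commutes with $x_p$. The last equality is proved in the same way.

$(ii)$ For $1\leq j<t$, the subgroups $P_{0,j-1}$ and $P_{1,j}$ have index $2$ in $P_{0,j}$ and meet in $P_{1,j-1}$. So $[x_0,x_j]\in P_{1,j-1}$. In particular, $c$ is a word from $p$ to $q$ with $0<p\leq q<u$. Suppose that $p+u<t$, and let $z=x_{p+u}$. Then $x_u^z=x_u$ and $x_0^z=x_0g$ with $g\in P_{1,p+u-1}$. This $g$ commutes with $x_u$ and with $c$, so $c^z=[x_0g,x_u]=c$, contradicting $(i)$. Thus $p\geq t-u$. Replacing $a$ by $a^{-1}$ gives $u-q\geq t-u$.

$(iii)$ Part $(i)$ does not involve the height, and $u$ cannot decrease in a quotient. So every word of span less than $2u$ is non-central in $EM/M$. By $(ii)$, this applies to all non-identity elements of $P$.

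$(iv)$ Enlarge $M$ so that $EM/M$ has class $2$. Then no word of span less than $2u$ lies in its derived subgroup. Hence $x_0,\dots,x_{2u-1}$ are independent in the abelianisation, and $c\notin P$.
\end{proof}

\section{$E$ is a $2$-group}\label{sec:two}
\begin{proposition}\label{prop:two}
Let $(H,x,a)$ be a triple of height $t\geq11$ such that $E$ is a $2$-group and $E\neq P$. Then either the triple is large, or $m>t$ and the underlying graph of $\Delta$ is as in $(A)$ or $(B)$.
\end{proposition}
\begin{proof}
The group $V=E/E'$ is elementary abelian. Letting $X$ act as $a$, we identify it with $\FF_2[X]/(h)$ so that $x_i$ corresponds to $X^i$. Put $d=\deg h$. Since $a^m\in E$, the polynomial $h$ divides $X^m-1$, and $m\geq d$.

Suppose that $E$ is abelian. Then $d>t$, and the triple also has height $d-1$. For that height, the digraph has $m$ layers of two vertices, and each vertex points to both vertices of the next layer. Lowering the height from $j$ to $j-1$ replaces the digraph by its line digraph, since $P_{0,j-2}$ is an arc-stabiliser. Hence the underlying graph of $\Delta$ is $\C(m,d-t)$.

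Suppose that $E$ has class $2$. As $E$ is generated by involutions, $Z=E'$ is elementary abelian. Squaring defines a quadratic map $Q\colon V\to Z$ which commutes with the action of $a$ and whose image spans $Z$. By Lemma~\ref{lem:words}$(iv)$, $d\geq2t$ and $P$ is elementary abelian, so $Q$ vanishes on its image. Thus $E=E_Q$, and $H$ is as in Section~\ref{ss:quad} with $z=a^m$.

Suppose that $E$ has class at least $3$. Let $W=\gamma_2(E)/\gamma_3(E)$ and $U=\gamma_3(E)/\gamma_4(E)\neq0$. Both are elementary abelian. By Lemma~\ref{lem:words}$(iv)$, $t\leq u$ and $d\geq2u$. We show that $\dim W\geq u$, which gives $|E|\geq8^t$.

Extend scalars to the algebraic closure of $\FF_2$, and let $\varphi$ be an eigenvector of $a$ on the dual of $U$. The trilinear form $f(v,v',v'')=\varphi([v,v',v''])$ on $V$ is non-zero, and $a$ multiplies it by a scalar. The subspace $V_0=\{v:f(\cdot,\cdot,v)=0\}$ is $a$-invariant and has codimension $\delta\leq\dim W$. The Jacobi identity gives $f(V_0,V_0,\cdot)=0$.

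Let $j>0$ be least with $f(x_0,x_j,\cdot)\neq0$, so that $j\geq u$. Let $\sum_{i=0}^\delta g_iX^i$ be the characteristic polynomial of $a$ on $V/V_0$. Then $g_0g_\delta\neq0$ and $v=\sum g_ix_i\in V_0$. If $\delta<j$, then expanding gives
\[0=f(v,v^{a^{j-\delta}},\cdot)=g_0g_\delta f(x_0,x_j,\cdot),\]
because in every other term the two indices differ by less than $j$. This is a contradiction. So $\dim W\geq\delta\geq j\geq u$.
\end{proof}

\section{$H$ has an abelian minimal normal subgroup of odd order}\label{sec:ab}
\begin{proposition}\label{prop:ab}
Let $(H,x,a)$ be a triple of height $t\geq11$. Assume that $H$ has a unique minimal normal subgroup $N$, that $N\leq E$ is abelian of odd order, and that $E/N$ is a $2$-group. Then either the triple is large, or $m\geq t$ and $|H|\geq t6^t$. If $|H|=t6^t$, then the underlying graph of $\Delta$ is $\C^{\pm1}(3,t,t)$.
\end{proposition}
\begin{proof}
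The Sylow $2$-subgroup of $\C_E(N)$ is normal in $H$, and hence trivial. So $E/N$ and $P$ act faithfully on $N$. An elementary abelian $2$-group acts diagonalisably on $N$. If $E/N$ is non-abelian, then Lemma~\ref{lem:words}$(iv)$ gives $|E/N|\geq4^t$ and $P\cong\ZZ_2^t$. Thus $|N|\geq3^t$ and the triple is large.

Otherwise $E/N$ is elementary abelian of rank at least $t$, so it has at least $t$ weight spaces in $N$. These are permuted transitively by $H/E$. Therefore $m\geq t$ and $|H|\geq t\cdot3^t\cdot2^t$.

Suppose that equality holds. Then $m=t$, $N\cong\FF_3^t$ and $E=N\rtimes P$, with $P$ acting as the group of all sign changes. Write $P^a=P^n$ with $1\neq n\in N$. Since $\C_P(n)=P\cap P^n$ contains $P_{1,t-1}$, the element $n$ lies in one weight space. The element $b=an^{-1}$ normalises $P$ and permutes the weight spaces cyclically, and $b^t\in\mathrm N_E(P)=P$. The vertices of $\Delta$ are therefore the cosets $Pb^iw$ with $i\in\ZZ_t$ and $w\in N$. The out-neighbours of $Pb^iw$ are $Pb^{i+1}(n^{b^i})^{\pm1}w$, and the elements $n^{b^i}$, for $0\leq i<t$, form a basis of $N$.
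\end{proof}

\section{$H$ has a non-abelian minimal normal subgroup}\label{sec:nonab}
\subsection{Bounding the height}
Write $\rk Y$ for the largest rank of an elementary abelian $2$-subgroup of $Y$. Suppose that an elementary abelian $2$-subgroup $B$ of $Y\wr\Sym(l)$ has orbits of sizes $2^{e_1},2^{e_2},\dots$ on the coordinates. Then, as in~\cite[Section~4]{PSV},
\begin{equation}\label{eq:wr}
\rk B\leq\sum_i(\rk Y+e_i)\leq l\max\{\rk Y,1\}.
\end{equation}
Indeed, an element of $B$ fixing one coordinate of an orbit fixes them all, and its entry in that coordinate determines its entries on the orbit.

\begin{definition}
A \emph{ladder of length $\lambda$} in a group $Y$ consists of pairwise commuting involutions $b_1,\dots,b_\lambda$ and pairwise commuting involutions $b_1',\dots,b_\lambda'$ such that $[b_i,b_j']=1$ for $j<i$ and $[b_i,b_i']\neq1$ for all $i$. Let $\lambda(Y)$ be the greatest length of a ladder in $Y$.
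\end{definition}

Since $b_{i+1},\dots,b_\lambda$ commute with $b_i'$ and $b_i$ does not, the $b_i$ are independent. Hence $\lambda(Y)\leq\rk Y$. In characteristic $2$ much more is true. The following lemma is a triangular version of a theorem of Kionke and Schesler~\cite[Theorem~2]{KS}, who assume that $[b_i,b_j']=1$ for all $j\neq i$.

\begin{lemma}\label{lem:ladder}
For every field $F$ we have $\lambda(\GL_n(F))\leq n-1$. If $F$ has characteristic $2$, then also $\lambda(\PGL_n(F))\leq n-1$.
\end{lemma}
\begin{proof}
We may assume that $F$ is algebraically closed. Given a ladder of length $\lambda\geq1$ in $\GL_n(F)$, choose a row vector $\xi$ and a column vector $\eta$ with $\xi(b_ib_i'-b_i'b_i)\eta\neq0$ for all $i$. Consider the alternating form $(A,B)\mapsto\xi(AB-BA)\eta$ on matrices. Its Gram matrix on the ladder has zero diagonal blocks and invertible triangular off-diagonal blocks. So its rank is at least $2\lambda$.

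The form is the pull-back of the standard symplectic form on $F^n\oplus F^n$ under $A\mapsto(\xi A,A\eta)$. The image of this map contains $(\xi,\eta)$ and is orthogonal to it. So the rank is at most $2n-2$.

In characteristic $2$, an involution of $\PGL_n(F)$ lifts to a unique involution of $\GL_n(F)$. By uniqueness, commuting involutions have commuting lifts. Hence ladders lift.
\end{proof}

\begin{lemma}\label{lem:key}
Let $(H,x,a)$ be a triple of height $t$. Assume that $H$ has a unique minimal normal subgroup $N\cong T^l$, with $T$ non-abelian simple, and that $|P\cap N|=2^{t'}>1$. Let $\rho=t-t'$, and let $\lambda\geq\lambda(T)$ and $r\geq\rk\Out(T)$ be integers.
\begin{description}
\item[$(i)$] $E/N$ is elementary abelian of order $2^\rho$, and $N$ contains a word $y$ from $0$ to $\rho$. If $E$ has $L$ orbits on the simple factors of $N$, then they have a common size $2^e$, $L$ divides $m$, and $\rho\leq(r+e)L$.
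\item[$(ii)$] $t'\leq\lfloor3\lambda/2\rfloor L$. If $P\cap N$ is abelian, then $t'\leq\lambda L$.
\item[$(iii)$] Suppose that $\lambda=2$, that $P$ is non-abelian and that $t'>3L/2$. Then $u=2L+\rho$ and $t'>2L$. Moreover, writing $y_i=y^{a^i}$, we have $[y_0,y_{2L}]=y_L$, and the non-trivial coordinates of $y$ lie in a single $E$-orbit of factors.
\end{description}
\end{lemma}
\begin{proof}
We have $N\leq E$ and $H\leq\Aut(T)\wr\Sym(l)$. By Lemma~\ref{lem:words}$(iii)$, $E/N$ is abelian, so it is a cyclic module $\FF_2[X]/(h)$ as before. Since $P\cap N\neq1$, we get $\deg h<t$. Hence $E=PN$ and $\deg h=\rho$. Let $y$ be the word corresponding to $h$. The element $a$ permutes the $E$-orbits of factors cyclically, and the rest of $(i)$ follows from~\eqref{eq:wr}.

We have $\rho<u$. This is clear if $t\leq u$, and otherwise $c\in N$ is a word of span less than $u$. So $y$ is an involution. For $j\leq t'$, the elements $y_0,\dots,y_{j-1}$ generate $N\cap P_{0,j+\rho-1}$, which has order $2^j$. Put $u'=u-\rho$. Then $[y_0,y_j]=1$ for $0<j<u'$. Also $[y_0,y_{u'}]=c$, since $x_0,x_u$ is the only non-commuting pair among the letters involved. Thus $(\langle y,a\rangle,y,a)$ is a triple of height $t'$, with $P\cap N$ and $u'$ in place of $P$ and $u$, and with the same $c$.

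The \emph{support} of an element of $N$ is the set of factors in which it has a non-trivial coordinate. The element $c$ commutes with $x_1,\dots,x_{u-1}$, which generate $E$ modulo $N$. So its support is a union of $E$-orbits, say of $\nu$ of them. Select one factor from each $E$-orbit. For a selected factor, project onto it those pairs $y_i,y_{i+u'}$, with $0\leq i<u'$, for which it lies in the support of $c_i$. The result is a ladder in $T$. Each $i$ is used by $\nu$ selected factors, so
\[\nu u'\leq\lambda L.\]
If $P\cap N$ is abelian, or equivalently $t\leq u$, then $t'\leq u'\leq\lambda L$. Assume now that $t'>u'$. If $\nu\geq2$, then $t'\leq3u'/2\leq3\lambda L/4$.

Let $\nu=1$. By Lemma~\ref{lem:words}, $c$ is a word in the $y_i$ from $p$ to $q$, both $p$ and $u'-q$ are at least $t'-u'$, and
\[[c,y_{p+u'}]=c_p,\qquad[y_{q-u'},c]=c_{q-u'}.\]
As the $y_i$ lie in $N$, the supports of $c_p$ and $c_{q-u'}$ lie in that of $c$. Hence $L$ divides both $p$ and $u'-q$. The sum of these two numbers is at most $u'\leq\lambda L$. Therefore $t'-u'\leq\lfloor\lambda/2\rfloor L$, which proves $(ii)$. Under the hypotheses of $(iii)$ we must have $\nu=1$, and then $p=q=L$ and $u'=2L$. So $c=y_L$.
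\end{proof}

\begin{lemma}\label{lem:num}
In Lemma~\ref{lem:key}, suppose that $t\geq11$, $t'+e\leq\beta l$ and $t\leq\tau l$, with $\beta,\tau\geq1$. Put $R=|T|/(2^\beta3^\tau)$. The triple is large provided that
\begin{equation}\label{eq:dag}
R>2\tau,\qquad\text{or}\qquad\tau\leq10\text{ and }R^2>2\tau.
\end{equation}
\end{lemma}
\begin{proof}
We have $|H|\geq L|T|^l2^\rho=l|T|^l2^{t-t'-e}\geq l2^t3^{\tau l}R^l\geq t6^tR^l/\tau$. If $\tau\leq10$, then $l\geq2$.
\end{proof}

The proof of the following theorem is given in Section~\ref{sec:key}.

\begin{theorem}\label{thm:key}
Let $T$ be a non-abelian simple group other than $\PSL_3(2)$ and $\Alt(6)$. There are integers $\lambda\geq\lambda(T)$, $r\geq\rk\Out(T)$ and $\beta\geq1$ such that~\eqref{eq:dag} holds with $\tau=\beta+r$. Here either $\beta=\lfloor3\lambda/2\rfloor$, or $\beta=\lambda$ and $T$ has abelian Sylow $2$-subgroups.
\end{theorem}

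Call a triple as in Lemma~\ref{lem:key} \emph{exceptional} if $T$ is $\PSL_3(2)$ or $\Alt(6)$, $e=0$, $P$ is non-abelian and $t'>3l/2$. These two groups have $2$-rank $2$. So an exceptional triple satisfies Lemma~\ref{lem:key}$(iii)$ with $L=l$, and $2l<t'\leq3l$.

\begin{proposition}\label{prop:nonab}
Let $(H,x,a)$ be a triple of height $t\geq11$. Assume that $H$ has a unique minimal normal subgroup $N$, that $N$ is non-abelian, and that $E/N$ is a $2$-group. Then the triple is large or exceptional.
\end{proposition}
\begin{proof}
Write $N\cong T^l$. Suppose first that $P\cap N=1$. Then $P$ is abelian: either $E/N$ is abelian, or Lemma~\ref{lem:words}$(iv)$ applies. By~\eqref{eq:wr}, $t\leq l\max\{\rk\Out(T),1\}$. Now $\rk\Out(T)\leq3$ for all $T$, and $\rk\Out(\Alt(5))=1$. So $|N|\geq4^t$ and $|H|\geq8^t$.

Suppose that $P\cap N\neq1$. If Theorem~\ref{thm:key} applies to $T$, then Lemma~\ref{lem:key} gives $t'+e\leq\beta L+e\leq\beta l$ and $t\leq(\tau+e)L\leq\tau l$. The triple is large by Lemma~\ref{lem:num}.

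Let $T$ be $\PSL_3(2)$ or $\Alt(6)$, and take $\lambda=2$. Then $r=1$ or $2$, and $\rk\Aut(T)=r+1$. If $e\geq1$, then $t'+e\leq3L+e\leq2l$ and $t\leq(3+r+e)L\leq(2+r/2)l$. If $e=0$ and $P$ is abelian, then $t'\leq2l$, and $t\leq(r+1)l$ by~\eqref{eq:wr}. In both cases we take $(\beta,\tau)=(2,2+r/2)$. If $e=0$ and $t'\leq3l/2$, we take $(\beta,\tau)=(3/2,3/2+r)$. For each of these choices, $R>2.69$ and $\tau\leq7/2$, so Lemma~\ref{lem:num} applies. In the remaining case the triple is exceptional.
\end{proof}

\subsection{Exceptional triples and their covers}
\begin{proposition}\label{prop:exc}
Let $(H,x,a)$ be a triple of height $t\geq11$, and let $M\trianglelefteq H$ be such that the image of the triple in $\bar H=H/M$ is exceptional of height $t$. Then $m\geq6$, and either $|H|>t6^t$ or the underlying graph of $\Delta$ is as in $(C)$.
\end{proposition}
\begin{proof}
We use the notation of Lemma~\ref{lem:key} for $\bar H$. Each $y_i$ lies in one simple factor $T_i$ of $N$, where the factors are indexed modulo $l$. Let $\Lambda_i\cong\Lambda$ be the graph of four-subgroups of $T_i$. The involution $y_i$ commutes with $y_{i+l}$ but not with $y_{i+2l}$. Hence $w_i=\langle y_i,y_{i+l}\rangle$ is a vertex of $\Lambda_i$, and $\dots,w_{i-l},w_i,w_{i+l},\dots$ is a non-backtracking walk, in which $y_i$ is the edge joining $w_{i-l}$ to $w_i$. Colour the graphs $\Lambda_i$ so that $w_0,\dots,w_{l-1}$ have colour $0$. Then the sequence $(w_i)$ is admissible, and $w_i^a=w_{i+1}$. Put
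\[k=5l-t',\qquad\omega=(w_{t'-3l},\dots,w_{2l-1}).\]
The sequence $\omega$ has $k$ terms, and $2l\leq k<3l$.

\smallskip\noindent\textsc{Claim 1.} $\bar E\leq(T^+)^l$. The group $\bar E$ is transitive on the admissible sequences indexed like $\omega$, and the stabiliser of $\omega$ is $\bar P$.

Since $u=2l+\rho$, the element $x_j$ commutes with $y_i$ for $j-2l-\rho<i<j+2l$. This range contains at least three members of each residue class modulo $l$. So $x_j$ fixes a vertex of each $\Lambda_i$, and hence preserves colours. It therefore fixes both ends of each of these edges $y_i$, that is, it fixes $w_i$ for $j-3l-\rho<i<j+2l$. Taking $0\leq j<t$, we see that $\bar P$ fixes $\omega$. Each residue class contributes an arc or a $2$-arc to $\omega$, so $N$ is transitive on the sequences in question. Their number is $(|T|/8)^l2^{k-2l}=|T|^l/2^{t'}=|\bar E:\bar P|$.~$_\blacksquare$

\smallskip
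By Claim~1, $\rho=0$ if $T=\PSL_3(2)$, and $\rho\leq l$ if $T=\Alt(6)$. Hence $t\leq3l+\rho\leq4l$ and $l\geq3$. As $a^m\in E$, the vertices $w_0$ and $w_m$ lie in the same $\Lambda_i$ and have the same colour. So $2l$ divides $m$, and $m\geq6$. From now on, assume that $|H|\leq t6^t$.

\smallskip\noindent\textsc{Claim 2.} $D=E\cap M$ is trivial.

From $2l|T|^l2^\rho|D|\leq|H|\leq4l\cdot6^{3l+\rho}$ we get $|D|\leq2(216/|T|)^l3^\rho$. Thus
\begin{equation}\label{eq:D}
|D|<4^l,\qquad\text{and}\qquad|D|<3^\rho\ \text{ if }T=\Alt(6).
\end{equation}
Suppose that $D\neq1$. Passing to a quotient, we may assume that $D$ is a minimal normal subgroup of $H$. Since $P\cong\bar P$ is non-abelian, $H$ and $\bar H$ have the same value of $u$, and $u\geq2l$.

Suppose that $E$ induces a non-abelian group on $D$. Then the images of the $x_i$ give a ladder of length at least $u$ in $\Aut(D)$. If $D$ is elementary abelian, Lemma~\ref{lem:ladder} gives $|D|>2^u$. If $D\cong S^j$ with $S$ non-abelian simple, then $u\leq j(\rk S+3)$ by~\eqref{eq:wr}. Since $|S|$ has at least two odd prime divisors, $2^{\rk S}\leq|S|/15$, and again $|D|>2^u$. Both cases contradict~\eqref{eq:D}. So $E'$ centralises $D$, and $D$ is an elementary abelian $p$-group for some prime $p$.

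Now regard $y$ as the same word in $H$, and let $Y$ be its normal closure. The relation $[y_0,y_{2l}]=y_l$ holds in $\bar P$, hence in $P$, and so $Y$ is perfect. By Lemma~\ref{lem:words}$(iii)$, $E/Y$ is abelian. Its order is at most $2^\rho$, because $y$ has span $\rho$. Hence $Y=E'$, and $Y$ is the full preimage of $N$ in $E$.

Thus $Y$ is a perfect central extension of $T^l$ by $D$. It is a central product of conjugate quasisimple groups $\hat T_i$, whose centres generate $D$. The Schur multipliers of $\PSL_3(2)$ and $\Alt(6)$ have orders $2$ and $6$, so $p\in\{2,3\}$.

If $p=2$, then $\hat T_0$ is $\mathrm{SL}_2(7)$ or $\mathrm{SL}_2(9)$. Every element of $\hat T_0D$ above an involution of $T_0$ then has order $4$, whereas $y^2=1$. If $p=3$, then $\hat T_i\cong3.\Alt(6)$, and the automorphisms in $\Sym(6)\setminus\Alt(6)$ invert its centre~\cite{ATLAS}. By Claim~1, $E/Y\cong\ZZ_2^\rho$ acts faithfully on $D$. So $|D|\geq3^\rho$, contradicting~\eqref{eq:D}.~$_\blacksquare$

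\smallskip
Let $g\in Ea^j$ act on the vertices of $\Lambda(l,m,k)$ by adding $j$ to all indices and conjugating the four-subgroups. This action preserves arcs. By Claims~1 and~2 it is transitive, and $P$ is the stabiliser of $(t'-3l;\omega)$. The element $a$ maps this vertex to an out-neighbour. Both digraphs have out-valency $2$, so the underlying graph of $\Delta$ is $\Lambda(l,m,k)$. Finally $k=5l+\rho-t$, which gives the inequalities in $(C)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
Take the triple $(H,x,a)$ given by Lemma~\ref{lem:red}. If it is large, then $|\V\Gamma|>t3^t$ in both cases of that lemma. So assume that it is not large. Note that case $(a)$ holds whenever $m\geq3$. If $E$ is a $2$-group, then Proposition~\ref{prop:two} gives $(A)$ or $(B)$.

Otherwise, choose $M\trianglelefteq H$ maximal such that $\bar E=EM/M$ is not a $2$-group. As $\bar E$ is generated by involutions, it is non-abelian. By Lemma~\ref{lem:words}$(iii)$, $\bar H=H/M$ carries a triple of height $t$, and this triple is not large. Let $N\neq1$ be the smallest normal subgroup of $\bar E$ whose quotient is a $2$-group. By the choice of $M$, every non-trivial normal subgroup of $\bar H$ contains $N$. So $N$ is the unique minimal normal subgroup of $\bar H$, and it is not a $2$-group.

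If $N$ is non-abelian, Propositions~\ref{prop:nonab} and~\ref{prop:exc} give $m\geq6$, and either $(C)$ holds or $|\V\Gamma|>t3^t$. If $N$ is abelian, Proposition~\ref{prop:ab} gives $m\geq t$ and $|\V\Gamma|\geq|M|\,t3^t$. Here $|\V\Gamma|=t3^t$ forces $M=1$ and $\Gamma\cong\C^{\pm1}(3,t,t)$.

Finally, a graph in $(B)$ has order divisible by $2^t$, and a graph in $(C)$ has order divisible by $5^l$ or $7^l$ with $l\geq t/4$. So neither has order $t3^t$.\qed

\section{Proof of Theorem~\ref{thm:key}}\label{sec:key}
We take orders and outer automorphism groups from~\cite{ATLAS}. We first improve on the bound $\lambda(T)\leq\rk T$ for two groups.

\begin{lemma}\label{lem:small}
$\lambda(\Alt(9))\leq3$ and $\lambda(M_{22})\leq3$.
\end{lemma}
\begin{proof}
A ladder of length $4$ gives two elementary abelian groups $\langle b_1,\dots,b_4\rangle$ and $\langle b_2,b_3,b_4,b_1'\rangle$ of order $16$, whose intersection $B$ has order $8$.

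In $\Alt(9)$, an elementary abelian group of order $16$ is the product of the regular four-groups on two disjoint $4$-sets. Any subgroup of index $2$ has one of these sets as an orbit and moves all eight points. It therefore determines the group, which is a contradiction.

In $M_{22}$, the centraliser of an element of odd prime order has order $36$, $5$, $7$ or $11$. So the centraliser of $B$ is a $2$-group, and the two groups lie in one Sylow $2$-subgroup $S$. Both $M_{22}$ and $\mathrm{P\Sigma L}_3(4)$ have odd index in $M_{23}$. Hence $S\cong U\rtimes\langle\phi\rangle$, where $U$ is the group of upper unitriangular $3\times3$ matrices over $\FF_4$ and $\phi$ is the field automorphism. Involutions outside $U$ are conjugate to $\phi$, and $\C_U(\phi)$ is dihedral of order $8$. So both groups lie in $U$. But the involutions of $U$ lie in two elementary abelian groups of order $16$, and these meet in a group of order $4$.
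\end{proof}

Table~\ref{tb:lambda} gives the bounds that we use. The first two rows come from Lemma~\ref{lem:small} and the $2$-ranks collected in~\cite[Section~6]{PSV}; see also~\cite[Tables~3.3.1 and~5.6.1]{GLS}. The last two rows are upper bounds for $2$-ranks from the same sources. The third row uses the result of~\cite[Section~6]{PSV} that, for $q$ odd, $\rk\PSL_n(q)$ is at most $n$, and at most $n-1$ if $n$ is odd. The fourth row is Lemma~\ref{lem:ladder}. For the fifth, an abelian $2$-subgroup of a simple algebraic group of rank $\ell$ in odd characteristic normalises a maximal torus~\cite[II.5.16]{SS}. The torus and the Weyl group each have $2$-rank at most $\ell$. We treat $\Alt(5)$ as $\PSL_2(4)$ and $\mathrm{PSp}_4(3)$ as $\PSU_4(2)$.

\begin{table}[ht]\centering\small
\begin{tabular}{|l|l|}\hline
$T$&$\lambda$\\\hline
$\Alt(n)$, $n\geq7$&$2\lfloor n/4\rfloor$, but $3$ for $n=8,9$\\
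sporadic&$\rk T$, but $3$ for $M_{22}$\\
classical of dimension $n$, $q$ odd&$2\lfloor n/2\rfloor$\\
classical of dimension $n$, ${}^2B_2$ ($n=4$), $G_2$ ($n=6$), $q$ even&$n-1$\\
exceptional of untwisted rank $\ell$, $q$ odd&$2\ell$\\
${}^3D_4$, ${}^2F_4$, $F_4$, with $q=2^f$&$5f$, $5f$, $11f$\\
$E_6$, ${}^2E_6$, $E_7$, $E_8$, with $q=2^f$&$16f$, $16f$, $27f$, $36f$\\\hline
\end{tabular}
\caption{Upper bounds for $\lambda(T)$}\label{tb:lambda}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $\lambda$ from Table~\ref{tb:lambda}, and let $\beta=\lfloor3\lambda/2\rfloor$ and $r=\rk\Out(T)\leq3$. Then $R=|T|/(6^\beta3^r)$. If
\begin{equation}\label{eq:gen}
|T|\geq16^{\lambda+1}3^r,
\end{equation}
then $R\geq16(16/6^{3/2})^\lambda>3\lambda+6\geq2\tau$, as required. We determine where~\eqref{eq:gen} fails.

\smallskip\noindent\textsc{Alternating and sporadic groups.} The inequality holds for $\Alt(11)$ and $\Alt(13)$, and then by induction for all larger degrees. It holds for all sporadic groups except $M_{12}$, $J_2$ and $M_{24}$.

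\smallskip\noindent\textsc{Classical groups.} For $n\geq10$ we have $|T|>q^{n(n-1)/2}/8$ if $q$ is odd. If $q$ is even, then $|T|>q^{n(n-1)/2}/2$ and $r\leq2$. In both cases~\eqref{eq:gen} follows. For $n\leq9$, its right-hand side is bounded independently of $q$, so only the smallest fields need inspection. For $q$ odd the failures are $\PSL_2(q)$ with $11\leq q\leq29$, and $\PSL_n(3)$ and $\PSU_n(3)$ with $n\in\{3,4\}$. For $q$ even they are $\PSL_2(4)$, $\PSL_3(4)$, $\PSL_4(2)\cong\Alt(8)$, $\PSU_4(2)$, $\mathrm{Sp}_6(2)$ and $\Omega_8^\pm(2)$.

\smallskip\noindent\textsc{Exceptional groups.} For $q$ odd, and for ${}^2B_2$ and $G_2$, the bound $\lambda$ is again independent of $q$. The only failure is ${}^2B_2(8)$. For the seven families in the last two rows of Table~\ref{tb:lambda}, $16^\lambda$ is $q^{20}$, $q^{20}$, $q^{44}$, $q^{64}$, $q^{64}$, $q^{108}$, $q^{144}$, while $4|T|$ exceeds $q^{28}$, $q^{26}$, $q^{52}$, $q^{77}$, $q^{77}$, $q^{133}$, $q^{248}$, respectively. This gives~\eqref{eq:gen} except for the Tits group ${}^2F_4(2)'$.

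\smallskip
All the remaining groups appear in Table~\ref{tb:small}. Its second row uses $\beta=\lambda$, as these two groups have abelian Sylow $2$-subgroups. In every row, $\tau\leq10$ and $R^2>2\tau$.
\end{proof}

\begin{table}[ht]\centering\small
\begin{tabular}{|l|c|c|r|c|c|}\hline
$T$&$\beta$&$r$&$|T|\geq$&$R>$&$2\tau$\\\hline
$\Alt(5)$&1&1&60&3.3&4\\
$\PSL_2(11)$, $\PSL_2(13)$&2&1&660&6.1&6\\
$\PSL_2(q)$, $q=17,19,23,27,29$&3&1&2448&3.7&8\\
$\Alt(7)$, $\PSL_3(3)$, $\PSU_3(3)$&3&1&2520&3.8&8\\
$\PSL_2(25)$, $\PSL_3(4)$&3&2&7800&4.0&10\\
$\Alt(8)$, $\Alt(9)$, $\PSU_4(2)$, ${}^2B_2(8)$, $M_{12}$&4&1&20160&5.1&10\\
$\Alt(10)$, $J_2$&6&1&604800&4.3&14\\
$\PSL_4(3)$, $\PSU_4(3)$&6&2&3265920&7.7&16\\
$\mathrm{Sp}_6(2)$&7&0&1451520&5.1&14\\
${}^2F_4(2)'$&7&1&17971200&21&16\\
$\Alt(12)$, $M_{24}$, $\Omega_8^\pm(2)$&9&1&174182400&5.7&20\\\hline
\end{tabular}
\caption{The groups not satisfying~\eqref{eq:gen}}\label{tb:small}
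\end{table}

\section{Additional remarks}\label{sec:rem}
\subsection{Cubic vertex-transitive graphs}
\begin{proof}[Proof of Corollary~\ref{cor:cubic}]
By Tutte's theorem, $G_v$ induces a group of order $2$ on $\Gamma(v)$. By~\cite[Section~7.1]{PSV}, $\Gamma\cong\mathrm{SG}(\Gamma')$ for a locally-$\D_4$ pair $(\Gamma',G)$ with $|\V\Gamma|/2$ vertices and vertex-stabilisers of order $2|G_v|$. Apply Theorem~\ref{thm:main} to this pair.
\end{proof}

\subsection{Composition factors}
\begin{proof}[Proof of Theorem~\ref{thm:poly}]
If $|G_v|\leq2^43^6$, then $|G|$ is bounded in terms of $\varepsilon$. So we may take a triple $(H,x,a)$ of height $t$ from Lemma~\ref{lem:red}. Let $N\cong T^l$ be a non-abelian chief factor of $H$. The group $H/\C_H(N)$ has $N$ as its unique minimal normal subgroup. We work in this quotient, where $t\leq3u/2$ by Lemma~\ref{lem:words}.

By Lemma~\ref{lem:words}$(i)$, the quotient triple also has height $u$, and for that height $P$ is abelian. If $P\cap N=1$, then $u\leq3l$ by~\eqref{eq:wr}. Otherwise Lemma~\ref{lem:key} gives $u\leq(\lambda(T)+3+e)L\leq(\lambda(T)+3)l$. Since $|T|^l\leq|G|\leq|G_v|^{1+1/\varepsilon}\leq4^{t(1+1/\varepsilon)}$, we obtain
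\[\log_2|T|\leq3(1+1/\varepsilon)(\lambda(T)+3).\]
Now $\lambda(T)\leq n$ if $T$ is alternating of degree $n$ or classical of dimension $n$. By Lemma~\ref{lem:ladder} and Table~\ref{tb:lambda}, $\lambda(T)\leq248$ if $T$ is exceptional. So only finitely many groups $T$ satisfy the inequality.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ATLAS} J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker and R.~A.~Wilson, \emph{Atlas of Finite Groups}, Clarendon Press, 1985.
\bibitem{Djo} D.~\v{Z}.~Djokovi\'c, A class of finite group-amalgams, \emph{Proc. Amer. Math. Soc.} 80 (1980), 22--26.
\bibitem{Gar} A.~Gardiner, Arc transitivity in graphs, \emph{Quart. J. Math. Oxford} 24 (1973), 399--407.
\bibitem{GP} A.~Gardiner and C.~E.~Praeger, A characterization of certain families of 4-valent symmetric graphs, \emph{European J. Combin.} 15 (1994), 383--397.
\bibitem{Gla} G.~Glauberman, Isomorphic subgroups of finite $p$-groups.~I, \emph{Canad. J. Math.} 23 (1971), 983--1022.
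\bibitem{GLS} D.~Gorenstein, R.~Lyons and R.~Solomon, \emph{The Classification of the Finite Simple Groups, Number~3}, Amer. Math. Soc., 1998.
\bibitem{KS} S.~Kionke and E.~Schesler, On representations of direct products and the bounded generation property of branch groups, arXiv:2301.01330.
\bibitem{MN} D.~Maru\v{s}i\v{c} and R.~Nedela, On the point stabilizers of transitive groups with non-self-paired suborbits of length~2, \emph{J. Group Theory} 4 (2001), 19--43.
\bibitem{PSV} P.~Poto\v{c}nik, P.~Spiga and G.~Verret, Bounding the order of the vertex-stabiliser in 3-valent vertex-transitive and 4-valent arc-transitive graphs, \emph{J. Combin. Theory Ser.~B} 111 (2015), 148--180. Section numbers refer to arXiv:1010.2546.
\bibitem{PSV2} P.~Poto\v{c}nik, P.~Spiga and G.~Verret, Tetravalent arc-transitive graphs with unbounded vertex-stabilisers, arXiv:1010.2549.
\bibitem{PW} P.~Poto\v{c}nik and S.~Wilson, The separated box product of two digraphs, arXiv:1511.00623.
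\bibitem{PX} C.~E.~Praeger and M.~Y.~Xu, A characterization of a class of symmetric graphs of twice prime valency, \emph{European J. Combin.} 10 (1989), 91--102.
\bibitem{SV} P.~Spiga and G.~Verret, On the order of vertex-stabilisers in vertex-transitive graphs with local group $\C_p\times\C_p$ or $\C_p\,\mathrm{wr}\,\C_2$, arXiv:1311.4308.
\bibitem{SS} T.~A.~Springer and R.~Steinberg, Conjugacy classes, in \emph{Seminar on Algebraic Groups and Related Finite Groups}, Lecture Notes in Math. 131, Springer, 1970, 167--266.
\bibitem{Tutte} W.~T.~Tutte, On the symmetry of cubic graphs, \emph{Canad. J. Math.} 11 (1959), 621--624.
\end{thebibliography}
\end{document}
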